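\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\Sc{\mathcal S}
\newcommand\Pc{\mathcal P}
\newcommand\Kc{\mathcal K}
\newcommand\one{\mathbf 1}
\newcommand\ii{\mathrm i}
\newcommand\ph{\varphi}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\si{\sigma}
\newcommand\wh{\widehat}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}
\title{Behaviour of analytic functions on closed faces of the polydisk}
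\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ph$ be an analytic map from the polydisk $\D^d$ to the disk that satisfies Carath\'eodory's condition at a point of a face, of any dimension $m$. We show that $\ph$ and its directional derivatives are constant on the face, and we determine exactly on which subsets of the boundary of the face the derivatives can be different. They are the sets on which a Schur function of $m$ variables satisfies Carath\'eodory's condition and has the value $1$. For the bidisk they are the countable sets, and in this case we characterize completely the directional derivatives that can occur on a closed face. We also solve a boundary interpolation problem with nodes on arbitrary faces.
\end{abstract}

\section{Introduction}\label{intro}
This paper concerns the Schur class $\Sc_d$, by which we mean the set of analytic maps from the polydisk $\D^d$ to the open unit disk $\D$. A \emph{face} of $\D^d$ is obtained by fixing $k\ge1$ of the coordinates on the unit circle $\T$ and letting the other $m=d-k$ range over $\D$. Its \emph{rim} is the set of points of its closure that are not in the face. A point $\tau\in\partial(\D^d)$ is a \emph{$B$-point} for $\ph\in\Sc_d$ if
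\[
\al_\ph(\tau):=\liminf_{\la\to\tau}\frac{1-|\ph(\la)|}{1-\|\la\|}<\infty,
\qquad \|\la\|=\max_j|\la^j|.
\]
At such a point $\ph$ has a unimodular nontangential limit $\ph(\tau)$ \cite{jaf,ab}.

Agler, McCarthy and Young \cite[Theorem 3.2]{facial} proved that, when $d=2$, one $B$-point on a face forces $\ph$ to have a constant value and a constant angular gradient on that face. The value persists on the rim, but they gave an example in which the gradient fails to exist at one point of the rim. Their proofs use Hilbert space models, which some Schur functions lack when $d\geq3$, and they asked whether their results hold in higher dimensions.

We prove the constancy theorem for every $d$, every face and the full Schur class (Theorem \ref{faces}), and then go on to the rim. Call a point of the rim \emph{exceptional} if the directional derivatives of $\ph$ there differ from those on the face. When $k=1$ this means just that $\ph$ has no angular gradient at the point. Our two principal results are as follows.
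\begin{itemize}
\item The possible exceptional sets for a face of dimension $m$ are precisely the sets of $B$-points with value $1$ of functions in $\Sc_m$ (Theorem \ref{rim}). In particular, on the bidisk the gradient formula of \cite{facial} holds on the \emph{closed} face outside a countable set, and every countable subset of the rim occurs.
\item On the bidisk, a family of directional derivatives, one for each point of the rim, comes from a Schur function if and only if certain Legendre transforms are summable (Theorem \ref{complete}).
\end{itemize}

Several ingredients are known. Directional derivatives at $B$-points were obtained in \cite{amy} for $d=2$ and in \cite{aely} for the Schur--Agler class, and those possible at a \emph{single} point of $\T^2$ were described in \cite{aty}. In place of models we use the growth indicator, which belongs to Vladimirov's theory of functions in tube domains \cite{vl}. The statement about open faces follows quickly from it, and for $k=1$ that statement is essentially contained in work of Luger and Nedic \cite[Sections 2 and 3]{ln}. On the rim we use Herv\'e's analytic function of fixed points \cite{he}. In two variables, Jury and Tsikalas \cite{jt} related its angular derivative to the directional derivatives at a given boundary point. To our knowledge the exceptional set, and the joint behaviour of the derivatives along the rim, have not been determined before, even for $d=2$.

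Section \ref{notation} fixes notation, and Section \ref{cayley} expresses boundary derivatives in terms of indicators. Section \ref{facial} contains the constancy theorem. The principal results are proved in Sections \ref{rimsec} and \ref{bidisk}. Section \ref{applic} treats parametrization and interpolation.

\section{Notation and definitions}\label{notation}
Let $\HH$ be the open right half-plane, $\R_+=(0,\infty)$ and $\one=(1,\dots,1)$. Superscripts denote coordinates, and real parts and quotients of vectors are taken coordinatewise. For $\tau\in\partial(\D^d)$ put
\[
I(\tau)=\{j:|\tau^j|=1\},\qquad
\HH(\tau)=\{\de\in\C^d:\re(\overline{\tau^j}\de^j)>0\text{ for }j\in I(\tau)\}.
\]
A set approaches $\tau$ \emph{nontangentially} if $\tau$ is in its closure and $\|\la-\tau\|\le c(1-\|\la\|)$ on it, for some $c$. At a $B$-point $\tau$ we write
\[
D_{-\de}\ph(\tau)=\lim_{t\to0+}\frac{\ph(\tau-t\de)-\ph(\tau)}t,\qquad \de\in\HH(\tau).
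\]

\begin{definition}
(1) The point $\tau$ is a \emph{$C$-point} for $\ph$ if there are $\omega\in\T$ and $\eta\in\C^d$ such that $\ph(\la)=\omega+\sum_j\eta^j(\la^j-\tau^j)+o(\|\la-\tau\|)$ on every set that approaches $\tau$ nontangentially. Then $\nabla\ph(\tau):=\eta$ is the \emph{angular gradient}.

(2) Let $\tau$ be a $B$-point. A point $\si$ on the rim of the face containing $\tau$ is \emph{exceptional} if $D_{-\de}\ph(\si)\ne D_{-\de}\ph(\tau)$ for some $\de\in\HH(\si)$.
\end{definition}
We shall see that the derivatives in (2) always exist, and that the choice of $\tau$ in the face is immaterial.

Let $\Pc(\Omega)$ be the set of analytic functions on $\Omega$ with non-negative real part; up to rotations this is the Pick class. Let $\Kc_k$ consist of those $H\in\Pc(\HH^k)$ that are real on $\R_+^k$ and satisfy $H(tz)=tH(z)$ for $t>0$. For $\rho\in\T$ put
\[
p_\rho(\la)=\frac{\rho+\la}{\rho-\la}.
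\]
We use three standard consequences of the Herglotz representation. The third is obtained by restricting to a disk through $0$ and $\la$.
\begin{enumerate}
\item[(H1)] If $f\in\Pc(\HH)$ then $b=\lim_{t\to\infty}f(t)/t$ exists in $[0,\infty)$, and $\re f(\zeta)\ge b\re\zeta$.
\item[(H2)] If $f\in\Pc(\D)$ then $m_\rho=\lim_{r\to1}f(r\rho)(1-r)/(1+r)$ is the mass at $\rho$ of the Herglotz measure of $f$, and $\re f\ge\sum_\rho m_\rho\re p_\rho$.
\item[(H3)] If $F\in\Pc(\D^d)$ and $R=(1+\|\la\|)/(1-\|\la\|)$, then $|F(\la)|\le2R|F(0)|$ and $\re F(\la)\le R\re F(0)$.
\end{enumerate}
The \emph{parallel sum} of $a\in\HH$ and $b\in\HH\cup\{0\}$ is $(a:b)=ab/(a+b)$. It lies in $\HH\cup\{0\}$. For real $a,b$ it lies between $\frac12\min(a,b)$ and $\min(a,b)$.

\section{The Cayley transform and indicators}\label{cayley}
\begin{lemma}\label{ind}
Let $F\in\Pc(\HH^k\times\D^m)$, where $k\ge1$, $m\ge0$. The limit
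\[
H(z)=\lim_{t\to\infty}F(tz,w)/t
\]
exists locally uniformly in $(z,w)$, is independent of $w$ and belongs to $\Kc_k$. Moreover
\begin{equation}\label{julia}
\re F(z,w)\ge H(\re z).
\end{equation}
Every $H\in\Kc_k$ is non-decreasing in each variable on $\R_+^k$, and either $H=0$ or $\re H>0$ everywhere.
\end{lemma}
\begin{proof}
By (H1), the functions $F_t(z,w)=F(tz,w)/t$ converge to real values on $\R_+^k\times\D^m$, which is a set of uniqueness. By (H3) they are locally bounded for $t\geq1$. Hence they converge locally uniformly. The limit is real on each set $\{y\}\times\D^m$ with $y\in\R_+^k$, and so is constant there. It is therefore independent of $w$, and it clearly lies in $\Kc_k$.

For $y\in\R_+^k$ and $x\in\R^k$, apply (H1) to $f(\zeta)=F(\zeta y+\ii x,w)$. Here $f(t)/t=F_t(y+\ii x/t,w)\to H(y)$, and $\zeta=1$ gives (\ref{julia}).

If $H\in\Kc_k$ and $v\in\R_+^k$, then (\ref{julia}) for the function $H(z+v)$ gives $H(y+v)\ge H(y)$, and monotonicity follows by continuity. If $\re H$ vanishes at a point then $H$ is constant, and hence zero.
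\end{proof}

We call $H$ the \emph{indicator} of $F$. Given $\tau\in\partial(\D^d)$, we use as \emph{coordinates at $\tau$}
\[
z=\big(p_{\tau^j}(\la^j)\big)_{j\in I(\tau)},\qquad w=(\la^j)_{j\notin I(\tau)}.
\]
For $F\in\Pc(\D^d)$, let $\wh F_\tau$ be the indicator of $F$ in these coordinates, and put
\[
B(F)=\{\tau\in\partial(\D^d):\wh F_\tau\neq0\}=\{\tau:\wh F_\tau(\one)>0\}.
\]
When $d=1$, $\wh F_\rho(1)$ is the mass $m_\rho$ of (H2).

\begin{lemma}\label{sums}
Let $(F^x)$ be a measurable family in $\Pc(\D^d)$ with $\int|F^x(0)|\,d\nu(x)<\infty$, where $\nu$ is a positive measure. Then $F=\int F^x\,d\nu(x)\in\Pc(\D^d)$, and $\wh F_\tau=\int\wh{F^x}_\tau\,d\nu(x)$ for every $\tau$.
\end{lemma}
\begin{proof}
By (H3) the integral converges locally uniformly. At the point with coordinates $(tz,0)$, for fixed $z$, the number $R$ in (H3) is $O(t)$ as $t\to\infty$. So dominated convergence applies.
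\end{proof}

\begin{proposition}\label{dict}
A point $\tau$ is a $B$-point for $\ph\in\Sc_d$ if and only if there is $\omega\in\T$ such that $\tau\in B(F)$, where
\begin{equation}\label{defF}
F=\frac{\omega+\ph}{\omega-\ph}.
\end{equation}
In that case $\ph(\tau)=\omega$, $\al_\ph(\tau)=1/\wh F_\tau(\one)$, and
\begin{equation}\label{dirder}
D_{-\de}\ph(\tau)=-\omega\big/\wh F_\tau\big((\tau^j/\de^j)_{j\in I(\tau)}\big),\qquad\de\in\HH(\tau).
\end{equation}
Such a $\tau$ is a $C$-point if and only if
\begin{equation}\label{Cform}
1/\wh F_\tau(z)=\sum_{j\in I(\tau)}a^j/z^j
\end{equation}
for some constants $a^j$. Then $a^j\ge0$ and $\nabla\ph(\tau)=(\omega\overline{\tau^j}a^j)_j$, where $a^j=0$ for $j\notin I(\tau)$.
\end{proposition}
\begin{proof}
Suppose that $\tau\in B(F)$. At $\la=\tau-t\de$ we have $tz^j/2=\tau^j/\de^j-t/2$. Since $\omega-\ph=2\omega/(F+1)$, Lemma \ref{ind} gives
\[
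\ph(\tau-t\de)=\omega-t\omega\big/\wh F_\tau\big((\tau^j/\de^j)_{j\in I(\tau)}\big)+o(t),
\]
uniformly for $\de$ in compact subsets of $\HH(\tau)$. If $\|\la-\tau\|\le c(1-\|\la\|)$, then $\la=\tau-t\de$ with $t=\|\la-\tau\|$, $\|\de\|=1$ and $\re(\overline{\tau^j}\de^j)\ge1/c$ for $j\in I(\tau)$. These $\de$ form a compact subset of $\HH(\tau)$. Thus $\ph(\tau)=\omega$, equation (\ref{dirder}) holds, and $\tau$ is a $C$-point exactly when (\ref{dirder}) is linear in $\de$. Linearity is the same as (\ref{Cform}), and positivity on $\R_+^{I(\tau)}$ forces $a^j\geq0$. The choice $\de=\tau$ gives $\al_\ph(\tau)\le1/\wh F_\tau(\one)$.

Conversely, let $\al=\al_\ph(\tau)<\infty$. Choose $\xi_n\to\tau$ along which the limit inferior is attained and $\ph(\xi_n)\to\omega\in\T$. The Schwarz--Pick lemma gives
\[
\frac{|1-\overline{\ph(\xi_n)}\ph(\la)|^2}{1-|\ph(\la)|^2}\le
\max_j\frac{1-|\ph(\xi_n)|^2}{1-|\xi_n^j|^2}\cdot\frac{|1-\overline{\xi_n^j}\la^j|^2}{1-|\la^j|^2}.
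\]
The first factor on the right has limit superior at most $\al$ if $j\in I(\tau)$, and tends to $0$ otherwise. We obtain Julia's inequality $1/\re F\le\al\max_{j\in I(\tau)}1/\re z^j$. Hence $\al>0$ and $\wh F_\tau(\one)\ge1/\al$.
\end{proof}

\section{Facial $B$-points}\label{facial}
\begin{theorem}\label{faces}
Let $\tau$ be a $B$-point for $\ph\in\Sc_d$, and let $\Phi$ be the face containing $\tau$.
\begin{enumerate}
\item[\rm(1)] Every $\si\in\overline\Phi$ is a $B$-point, with $\ph(\si)=\ph(\tau)$ and $\al_\ph(\si)\le\al_\ph(\tau)$.
\item[\rm(2)] If $\si\in\Phi$ then $\al_\ph(\si)=\al_\ph(\tau)$ and $D_{-\de}\ph(\si)=D_{-\de}\ph(\tau)$ for all $\de\in\HH(\tau)$.
\item[\rm(3)] Either $\overline\Phi$ contains no $C$-point, or its $C$-points are the points of $\Phi$ together with the non-exceptional points of the rim, and $\nabla\ph$ is the same at all of them.
\item[\rm(4)] If $I(\tau)=\{j\}$ then the second alternative holds, and the common gradient is $\ph(\tau)\overline{\tau^j}\al_\ph(\tau)e_j$, where $e_j$ is the $j$th standard basis vector.
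\end{enumerate}
\end{theorem}
\begin{proof}
Permute the coordinates so that $\Phi=\{\tau'\}\times\D^m$ with $\tau'\in\T^k$. Define $F$ by (\ref{defF}) with $\omega=\ph(\tau)$, write it as $F(z,w)$ in the coordinates at $\tau$, and let $H=\wh F_\tau\neq0$. The coordinates at all points of $\Phi$ are the same, so $\wh F_\si=H$ for $\si\in\Phi$. This proves (2).

For $\rho\in\partial(\D^m)$ write $H_\rho(z,\zeta)=\wh F_{(\tau',\rho)}(z,\zeta)$, where $\zeta\in\HH^{I(\rho)}$. By (\ref{julia}) at $\tau$,
\begin{equation}\label{above}
H_\rho(y,\eta)\ge H(y)\qquad\text{for positive vectors }y,\eta,
\end{equation}
which gives (1). By (\ref{dirder}), the point $(\tau',\rho)$ is exceptional if and only if $H_\rho(z,\zeta)\not\equiv H(z)$.

By (\ref{julia}) at $(\tau',\rho)$ we have $H_\rho(y,\one/t)\le\re F(ty,0)/t$. Together with (\ref{above}) this shows that
\begin{equation}\label{limit}
\lim_{s\to0+}H_\rho(y,s\one)=H(y)>0.
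\end{equation}
Suppose that $(\tau',\rho)$ is a $C$-point, so that $1/H_\rho(z,\zeta)=\sum a^j/z^j+\sum b^l/\zeta^l$ with non-negative coefficients. By (\ref{limit}), every $b^l$ is zero and $H_\rho(z,\zeta)\equiv H(z)$. Thus $(\tau',\rho)$ is not exceptional and $\tau$ is a $C$-point. On the other hand, if one point of $\Phi$ is a $C$-point, then Proposition \ref{dict} shows that all points of $\Phi$ and all non-exceptional points are $C$-points with the same gradient. This proves (3).

Finally, if $k=1$ then homogeneity gives $H(z)=z/\al_\ph(\tau)$, and (4) follows.
\end{proof}

\begin{remark}
Every non-zero $H\in\Kc_k$ occurs: take $F(z,w)=H(z)$. The example $H=z^1+z^2$ shows that the first alternative in (3) is possible when $k\ge2$.
\end{remark}

\section{The rim of a face}\label{rimsec}
For $\psi\in\Sc_m$ let $L(\psi)$ be the set of $B$-points $\rho$ of $\psi$ with $\psi(\rho)=1$. By Proposition \ref{dict}, $L(\psi)=B(f)$, where $f=(1+\psi)/(1-\psi)$.

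\begin{theorem}\label{rim}
Let $k,m\ge1$, $\tau'\in\T^k$ and $E\subset\partial(\D^m)$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] Some $\ph\in\Sc_{k+m}$ has a $B$-point on the face $\{\tau'\}\times\D^m$ and has $\{\tau'\}\times E$ as its set of exceptional points.
\item[\rm(2)] $E=L(\psi)$ for some $\psi\in\Sc_m$.
\end{enumerate}
When these hold, the value $\omega\in\T$ and the non-zero indicator $H\in\Kc_k$ on the face can be prescribed arbitrarily.
\end{theorem}

The function $\psi$ is built from solutions of fixed point equations. The following lemma uses the construction of Herv\'e \cite{he}; for $m=1$ compare \cite{jt}. If $g\in\Pc(\HH\times\D^m)$ and $\rho\in\partial(\D^m)$, the \emph{indicator of $g$ over $\rho$} is the indicator obtained by keeping the first variable and using the coordinates at $\rho$ in $\D^m$.

\begin{lemma}\label{fixed}
Let $g\in\Pc(\HH\times\D^m)$ have indicator $0$, and let $G_\rho$ be its indicator over $\rho$. For each $n\ge1$ there is $f\in\Pc(\D^m)$ such that
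\[
\{\rho:G_\rho(1,\one)\ge1/n\}\subset B(f)\subset\{\rho:G_\rho\ne0\}.
\]
\end{lemma}
\begin{proof}
We use the Denjoy--Wolff theorem \cite[Chapter 5]{sh} in this form: if $T:\HH\to\HH$ is analytic and is not an automorphism, then its iterates converge to a constant in $\overline\HH\cup\{\infty\}$, and if the constant is $\infty$ then $\re T(s)\ge\re s$ on $\HH$.

For $w\in\D^m$ let $T_w(s)=1+ng(s,w)$. Then $\re T_w\ge1$, and $T_w(t)/t\to0$ as $t\to\infty$. So the iterates of $T_w$ converge to a finite constant $f(w)$ with $\re f(w)\ge1$, and
\begin{equation}\label{fp}
f(w)=1+ng(f(w),w).
\end{equation}
The iterates $T_w^N(1)$, as functions of $w$, belong to $\Pc(\D^m)$ and converge pointwise. By (H3) and Montel's theorem, $f\in\Pc(\D^m)$.

Fix $\rho$, and let $w_t$ be the point whose coordinates at $\rho$ are $(t\one,0)$. Thus $f(w_t)/t\to b:=\wh f_\rho(\one)$. Suppose that $G_\rho(1,\one)\ge1/n$, and put $u=\re f(w_t)$. By (\ref{fp}), (\ref{julia}), monotonicity and homogeneity,
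\[
u\ge1+nG_\rho(u,t\one)\ge1+\min(u,t).
\]
The minimum cannot be $u$, so $u>t$. Hence $b\ge1$ and $\rho\in B(f)$.

Suppose instead that $\rho\in B(f)$, so that $b>0$. Put $w=w_t$ in (\ref{fp}), divide by $t$ and let $t\to\infty$. The convergence in Lemma \ref{ind} is locally uniform, so $b=nG_\rho(b,\one)$. Thus $G_\rho\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rim}]
Assume (1), and keep the notation $F,H,H_\rho$ of the proof of Theorem \ref{faces}. For $y\in\R_+^k$ with rational coordinates put
\[
g^y(s,w)=F(sy,w)-H(y)s.
\]
By (\ref{julia}), $g^y\in\Pc(\HH\times\D^m)$. Its indicator is $0$, and its indicator over $\rho$ is $G^y_\rho(s,\zeta)=H_\rho(sy,\zeta)-H(y)s$. If $\rho\notin E$ then $G_\rho^y=0$ for all $y$.

Conversely, suppose that $G^y_\rho(1,\one)=0$ for all rational $y$. By continuity and homogeneity, $H_\rho(y,s\one)=H(y)$ for all $y\in\R_+^k$ and $s>0$. By monotonicity, $H_\rho(y,\eta)=H(y)$ for all positive $\eta$. So $H_\rho(z,\zeta)\equiv H(z)$ and $\rho\notin E$.

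Apply Lemma \ref{fixed} to each of the countably many pairs $(g^y,n)$. We obtain $f_1,f_2,\ldots\in\Pc(\D^m)$ with $E=\bigcup_lB(f_l)$. Choose $c_l>0$ such that $\sum c_l|f_l(0)|<\infty$, and let $f=1+\sum c_lf_l$. By Lemma \ref{sums}, $B(f)=E$. Thus (2) holds with $\psi=(f-1)/(f+1)$.

Now assume (2), let $f=(1+\psi)/(1-\psi)$, and take any $\omega\in\T$ and non-zero $H\in\Kc_k$. Put
\[
F(z,w)=H(z)+(z^1:f(w)),\qquad\ph=\omega\frac{F-1}{F+1}.
\]
The indicator of $F$ on the face is $H$. At $(\tau',\rho)$ it is $H(z)+(z^1:\wh f_\rho(\zeta))$. So $(\tau',\rho)$ is exceptional if and only if $\rho\in B(f)=E$.
\end{proof}

\begin{corollary}\label{small}
{\rm(1)} For a face of dimension $m=1$, the possible exceptional sets are exactly the at most countable subsets of the rim.

{\rm(2)} For any $m$ and any non-empty $J\subset\{1,\dots,m\}$, the set $\{\rho\in E:I(\rho)=J\}$ has the form $N\times\D^{m-|J|}$, where $N$ is covered by countably many Lipschitz hypersurfaces of $\T^J$ (points, if $|J|=1$). In particular $E$ has Hausdorff dimension at most $2m-2$, while the rim has dimension $2m-1$.
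\end{corollary}
\begin{proof}
(1) For $f\in\Pc(\D)$, the set $B(f)$ is the set of atoms of a finite positive measure on $\T$, and this measure is arbitrary.

(2) Let $E=B(f)$. The product form holds because indicators are constant on faces. On setting the variables outside $J$ equal to $0$, we may assume that $J=\{1,\dots,m\}$. We use a density argument of a standard kind.

Put $u(z)=f(e^{-z^1},\dots,e^{-z^m})$ for $z\in\HH^m$. For $x\in\R^m$ let $\rho=(e^{-\ii x^j})_j$ and $M(x)=2\wh f_\rho(\one)$. Let $\kappa=11/10$. For $v\in[1,\kappa]^m$, Lemma \ref{ind} gives
\[
\lim_{r\to0+}r\,u(\ii x+rv)=2\wh f_\rho(\one/v)\ge M(x)/\kappa.
\]
The case $v=\one$ shows that $\{x:M(x)>0\}$ is covered by the sets
\[
N_{a,r}=\{x:M(x)\ge a,\ r\re u(\ii x+r\one)\le\kappa a\},\qquad a,r>0\text{ rational}.
\]
Suppose that $x$ and $x+sv$ both lie in $N_{a,r}$, with $0<s\le r/2$ and $v\in[1,\kappa]^m$. Let $U(\zeta)=u(\ii x+\zeta v)$. The half-plane form of (H2), applied at the two boundary points $0$ and $\ii s$, gives
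\[
r\re U(r)\ge\frac a\kappa\Big(1+\frac{r^2}{r^2+s^2}\Big)\ge\frac{9a}{5\kappa}.
\]
By (H3), transferred to $\HH^m$ with centre $\ii x+r\one$, we have $r\re U(r)\le\kappa r\re u(\ii x+r\one)\le\kappa^2a$. This is impossible, as $\kappa^3<9/5$.

So in any subset of $N_{a,r}$ of diameter at most $r/2$, differences of distinct points avoid a fixed open double cone about $\R\one$. Such a subset lies in a Lipschitz graph over $\one^\perp$.
\end{proof}

The dimension bound is attained by $f(w)=p_1(w^1)$.

\section{Derivatives on the rim in two variables}\label{bidisk}
Let $\ph\in\Sc_2$ have a $B$-point on $\{\tau^1\}\times\D$, and suppose that $\ph=\omega$ and $\al_\ph=1/\beta$ on this face. By (\ref{julia}), $F(z,w)=\beta z+g(z,w)$, where $g\in\Pc(\HH\times\D)$ has indicator $0$. Let $G_\rho\in\Kc_2$ be the indicator of $g$ over $\rho\in\T$. Then
\begin{equation}\label{family}
D_{-\de}\ph(\tau^1,\rho)=\frac{-\omega}{\beta\tau^1/\de^1+G_\rho(\tau^1/\de^1,\rho/\de^2)},\qquad\de\in\HH(\tau^1,\rho).
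\end{equation}
Thus $\omega$, $\beta$ and the family $(G_\rho)$ record all the first-order behaviour of $\ph$ on the closed face. For $G\in\Kc_2$ and $\ep>0$ define the Legendre transform
\[
G^*(\ep)=\sup_{s>0}\big(G(s,1)-\ep s\big)\in[0,\infty].
\]

\begin{theorem}\label{complete}
Let $\tau^1,\omega\in\T$ and $\beta>0$, and let $(G_\rho)_{\rho\in\T}$ be a family in $\Kc_2$. There exists $\ph\in\Sc_2$ with $\ph=\omega$ and $\al_\ph=1/\beta$ on $\{\tau^1\}\times\D$ that satisfies {\rm(\ref{family})} for every $\rho\in\T$ if and only if
\begin{equation}\label{cond}
\sum_{\rho\in\T}G_\rho^*(\ep)<\infty\qquad\text{for every }\ep>0.
\end{equation}
\end{theorem}

For the construction we need a rearranged form of the integral representation of slope functions in \cite{aty}.

\begin{lemma}\label{rep}
Let $G\in\Kc_2$ satisfy $G^*(\ep)<\infty$ for all $\ep>0$. There are $\gamma\ge0$ and a non-increasing function $b:\R_+\to[0,\infty)$ such that
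\[
G(z,\zeta)=\gamma\zeta+\int_0^\infty(z:b(x)\zeta)\,dx
\qquad\text{and}\qquad
\gamma+\frac12\int_{2\ep}^\infty b(x)\,dx\le G^*(\ep).
\]
\end{lemma}
\begin{proof}
By the identity theorem, $G(cz,c\zeta)=cG(z,\zeta)$ for complex $c$ whenever both points lie in $\HH^2$. So $u(z/\zeta)=G(z,\zeta)/\zeta$ defines an analytic function on $\C\setminus(-\infty,0]$. It is non-negative and non-decreasing on $\R_+$. If $\im s>0$, let $\zeta\to-\ii$ in the inequality $\re(\zeta u(s))\ge0$, which holds when $\zeta,s\zeta\in\HH$. This gives $\im u(s)\ge0$.

A function with these properties has a representation
\[
u(s)=\gamma+cs+\int_{\R_+}\frac s{s+v}\,d\si(v),
\]
where $\gamma,c\ge0$ and $\si$ is a positive measure with $\int(1+v)^{-1}d\si(v)<\infty$ \cite[Theorem 6.2]{ssv}. The hypothesis on $G^*$ gives $c=0$. Put $d\nu=d\si/v$ and
\[
b(x)=\inf\{v>0:\nu((v,\infty))\le x\}.
\]
Then $b$ carries Lebesgue measure on $\{b>0\}$ to $\nu$. Since $(s:v)=sv/(s+v)$, the formula for $G$ follows.

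Letting $s\to0$ shows that $G^*(\ep)\ge\gamma$, which proves the inequality if $b(2\ep)=0$. Otherwise take $s=b(2\ep)$. Then
\[
G(s,1)\ge\gamma+\frac12\int_0^\infty\min(s,b(x))\,dx=\gamma+\ep s+\frac12\int_{2\ep}^\infty b(x)\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Suppose that $\ph$ exists, and let $g$ be as above. Take distinct $\rho_1,\dots,\rho_N\in\T$ and $s_1,\dots,s_N>0$, and consider
\[
q(w)=g\Big(1+\sum_ns_np_{\rho_n}(w),\,w\Big)\in\Pc(\D).
\]
At the point where $p_{\rho_n}(w)=t$, the first argument is $s_nt+O(1)$ as $t\to\infty$. Hence the Herglotz measure of $q$ has mass $G_{\rho_n}(s_n,1)$ at $\rho_n$. By (H2) at $w=0$,
\begin{equation}\label{multi}
\sum_nG_{\rho_n}(s_n,1)\le\re g\Big(1+\sum_ns_n,\,0\Big).
\end{equation}
This is a two-variable relative of the inequalities of Cowen and Pommerenke \cite{cp}. Subtract $\ep\sum s_n$ from both sides and take suprema, to obtain
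\[
\sum_{\rho\in\T}G_\rho^*(\ep)\le\sup_{s>0}\big(\re g(1+s,0)-\ep s\big).
\]
The right hand side is finite because $g$ has indicator $0$.

Conversely, assume (\ref{cond}). If $G_\rho\ne0$ then $G_\rho^*(1/n)>0$ for some $n$, so only countably many $G_\rho$ are non-zero. Let $\gamma_\rho,b_\rho$ be given by Lemma \ref{rep}, and put $S(x)=\sum_\rho b_\rho(x)$. By (\ref{cond}),
\[
\sum_\rho\gamma_\rho<\infty,\qquad\int_\ep^\infty S(x)\,dx<\infty\quad\text{for all }\ep>0.
\]
As $S$ is non-increasing, it is finite on $\R_+$. Moreover $\min(1,S)$ is integrable on $\R_+$. For $x>0$ define
\[
f^x(w)=\sum_\rho b_\rho(x)p_\rho(w),\qquad k^x(z,w)=(z:f^x(w)).
\]
Then $k^x\in\Pc(\HH\times\D)$ and $0\leq k^x(1,0)=(1:S(x))\le\min(1,S(x))$. The indicator of $k^x$ is $0$, and its indicator over $\rho$ is $(z:b_\rho(x)\zeta)$. By Lemma \ref{sums},
\[
g(z,w)=\sum_\rho\gamma_\rho p_\rho(w)+\int_0^\infty k^x(z,w)\,dx
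\]
belongs to $\Pc(\HH\times\D)$ and has indicator $0$. Its indicator over each $\rho\in\T$ is
\[
\gamma_\rho\zeta+\int_0^\infty(z:b_\rho(x)\zeta)\,dx=G_\rho(z,\zeta).
\]
Put $F=\beta z+g$. By Proposition \ref{dict}, $\ph=\omega(F-1)/(F+1)$ has the required properties.
\end{proof}

\begin{remark}\label{examples}
Let $c_\rho\ge0$. For $G_\rho=c_\rho\zeta$, condition (\ref{cond}) says that $\sum c_\rho<\infty$. For $G_\rho=c_\rho\sqrt{z\zeta}$ it says that $\sum c_\rho^2<\infty$. For $G_\rho=c_\rho(z:\zeta)$ it holds whenever $\{\rho:c_\rho>\ep\}$ is finite for all $\ep>0$, because then $G_\rho^*(\ep)\le c_\rho$, with $G_\rho^*(\ep)=0$ if $c_\rho\le\ep$.
\end{remark}

\begin{corollary}\label{c0}
Let $d\ge2$, $\tau'\in\T^{d-1}$, $\al>0$ and $A:\T\to(0,\al]$. There is $\ph\in\Sc_d$ with $\al_\ph=\al$ on $\{\tau'\}\times\D$ and $\al_\ph(\tau',\rho)=A(\rho)$ for all $\rho\in\T$ if and only if $\{\rho:A(\rho)\le\al-\ep\}$ is finite for every $\ep>0$.
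\end{corollary}
\begin{proof}
The relevant indicators at $\one$ are unchanged if we replace $F(z,w)$ by $F(s\one,w)$, or add variables on which $F$ does not depend. So we may take $d=2$. Put $\theta_\rho=1/A(\rho)-1/\al$. The stated condition means that $\{\rho:\theta_\rho\ge\ep\}$ is finite for all $\ep>0$. If $\ph$ exists then $G_\rho(1,1)=\theta_\rho$, so $G_\rho^*(\ep)\ge\theta_\rho-\ep$, and (\ref{cond}) gives the condition. Conversely, apply Theorem \ref{complete} and Remark \ref{examples} with $G_\rho=2\theta_\rho(z:\zeta)$.
\end{proof}

\section{Parametrization and an interpolation problem}\label{applic}
After a Cayley transform, the parametrization in \cite[Section 6]{facial} is the decomposition $F=\beta z+g$ used above. It extends to faces with $k=1$ in every dimension; see also \cite[Section 3]{ln}. The next result shows exactly how far it goes.

\begin{proposition}\label{param}
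Let $H\in\Kc_k$. The functions in $\Pc(\HH^k\times\D^m)$ with indicator $H$ are precisely the sums $H+g$, with $g\in\Pc(\HH^k\times\D^m)$ of indicator $0$, if and only if $H$ is linear.
\end{proposition}
\begin{proof}
If $H$ is linear then $\re H(z)=H(\re z)$, and the assertion follows from (\ref{julia}). Conversely, for $x\in\R^k$ the function $H(z+\ii x)$ has indicator $H$. So the assertion implies that $\re H(z+\ii x)\ge\re H(z)$ for all $z$ and $x$. Then $\re H$ depends only on $\re z$. Being pluriharmonic it is affine, and homogeneity makes $H$ linear.
\end{proof}

By (\ref{Cform}), the indicator at a $C$-point is linear only when the gradient has just one non-zero entry. Nevertheless the existence part of the interpolation problem of \cite[Section 7]{facial} can be solved for arbitrary nodes and gradients.

\medskip\noindent\textbf{Problem.} \emph{Let $\omega\in\T$ and $\tau_1,\dots,\tau_N\in\partial(\D^d)$. For each $n$ let $a_n\in[0,\infty)^d$ have non-empty support $J_n\subset I(\tau_n)$. Find $\ph\in\Sc_d$ such that each $\tau_n$ is a $C$-point, $\ph(\tau_n)=\omega$ and $\nabla\ph(\tau_n)=(\omega\overline{\tau_n^j}a_n^j)_j$.}

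\medskip
By Proposition \ref{dict}, every angular gradient has this form. Let
\[
Z_n=\{\si\in\overline\D^{\,d}:\si^j=\tau_n^j\text{ for all }j\in J_n\},
\]
and let $R\subset\{1,\dots,N\}$ contain one index for each distinct set $Z_n$.

\begin{theorem}\label{interp}
The Problem is solvable if and only if $a_l=a_n$ whenever $\tau_l\in Z_n$. In that case one solution is $\ph=\omega(F-1)/(F+1)$, where
\begin{equation}\label{sol}
F(\la)=\sum_{n\in R}\frac2{\sum_{j\in J_n}a_n^j(1-\overline{\tau_n^j}\la^j)}.
\end{equation}
If in addition each $J_n$ is a singleton $\{j_n\}$, then the solutions correspond precisely to the functions
\begin{equation}\label{allsol}
F(\la)=\sum_{n\in R}\frac{p_{\tau_n^{j_n}}(\la^{j_n})}{a_n^{j_n}}+g(\la),
\end{equation}
where $g\in\Pc(\D^d)$ and $\lim_{r\to1}(1-r)g(r\tau_l)=0$ for $l=1,\dots,N$.
\end{theorem}
\begin{proof}
By Proposition \ref{dict}, $\ph$ is a solution if and only if, for each $n$,
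\begin{equation}\label{target}
\wh F_{\tau_n}(z)=\Big(\sum_{j\in J_n}a_n^j/z^j\Big)^{-1}.
\end{equation}
Suppose that this holds. Inequality (\ref{julia}) at $\tau_n$ bounds $\re F$ below by a function of the variables in $J_n$ alone. So the face whose closure is $Z_n$ consists of $B$-points. By Theorem \ref{faces}(3), all $C$-points in $Z_n$ have the same gradient. Hence $a_l=a_n$ if $\tau_l\in Z_n$.

Conversely, assume this condition. Then $\tau_l\in Z_n$ implies $Z_l=Z_n$, so each node lies in $Z_n$ for exactly one $n\in R$. The $n$th denominator in (\ref{sol}) has positive real part on $\overline\D^{\,d}\setminus Z_n$. Thus the $n$th term belongs to $\Pc(\D^d)$ and has indicator $0$ at points outside $Z_n$. At points of $Z_n$ its indicator is the right hand side of (\ref{target}), since $1-\overline{\tau_n^j}\la^j=2/(1+z^j)$. So (\ref{sol}) is a solution.

Finally, let each $J_n$ be a singleton. The sum in (\ref{allsol}) satisfies (\ref{target}), and the limit condition says that $\wh g_{\tau_l}=0$ for all $l$. So (\ref{allsol}) is a solution. Given any solution $F$, subtract the terms of the sum one at a time. By (\ref{julia}) at $\tau_n$, removal of the $n$th term leaves a function in $\Pc(\D^d)$. It does not alter the indicators at nodes outside $Z_n$, and it makes those at nodes in $Z_n$ zero. The remainder is the required $g$.
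\end{proof}

One question remains. Theorem \ref{rim} determines the exceptional sets in every dimension, but we have characterized the full family of directional derivatives on the rim only for $d=2$. The construction in Theorem \ref{complete} depends on the integral representation of $\Kc_2$, and we do not know the corresponding criterion when $d\ge3$.

\end{document}
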